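# Hall resistivity of the weakly pinned Wigner crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading effect of weak disorder on the ac Hall resistivity of a two-dimensional Wigner crystal in a magnetic field. We treat the vibrations around the exact classical ground state, with no variational ansatz and with errors bounded uniformly in the sample size. In contrast to the variational and Born approximations, the zero temperature Hall resistivity depends on frequency and departs from its classical value. The relative correction is $S^2/[4m^2\omega^2(\omega_c^2-\omega^2)]$, where $S$ is the mean curvature of the pinning potential felt by the electrons. The coefficient $1/4$ is independent of the elastic moduli and of the shape of the disorder correlator.

---

The electron crystal predicted by Wigner [1] is believed to form in two-dimensional systems at high magnetic fields, where disorder pins it and makes it insulating. Much of the evidence for this Wigner crystal (WC) comes from transport. There is a microwave resonance at a pinning frequency $\omega_p$ [2], and the Hall resistivity $\rho_{xy}$ stays close to the classical value $B/ne$ while $\rho_{xx}$ diverges [3]. This raises the question of whether the classical value is exact for a pinned crystal.

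Elastic theories, starting with that of Fukuyama and Lee [4], have returned this value. Zhu, Littlewood and Millis [5] gave a general argument for it, but noted that the argument assumes a current carried entirely by the uniform mode. Chitra, Giamarchi and Le Doussal [6,7] computed the whole conductivity tensor with the Gaussian variational method (GVM). They concluded that at $T=0$ one has $\rho_{xy}=B/ne$ at every frequency. Fogler and Huse [8] re-examined the classical limit of the same model. They observed that symmetry allows a relative correction $f_{xy}(\omega)$, found zero in their approximations, and assumed that it vanishes.

The difficulty is that the correction first appears at fourth order in the random potential. At this order perturbation theory is infrared divergent. The divergence is cut off only at the Larkin length [9], where many metastable states compete.

In this Letter we compute $f_{xy}$ for weak pinning and prove that it is not zero. We work in the classical limit, as in Ref. [8], and at frequencies held fixed as the disorder becomes weak. The main result is Eq. (27). The proof also establishes the estimates of Ref. [8] for the diagonal response in this regime.

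We consider $N$ electrons of mass $m$ and density $n$ on a triangular lattice of unit spacing, with periodic boundary conditions on a $\sqrt N\times\sqrt N$ rhombus. The energy of the displacements $u_x$ is

$$
H=\tfrac12\,u\cdot\Phi u+\sum_xV_x(u_x),\qquad V_x(u)=g\sum_{K\ne0}\sqrt{\Delta_K}\;\xi_x^K\,e^{iK\cdot u}.\tag{1}
$$

Here $\Phi(q)$ is the dynamical matrix of the Coulomb crystal [10]. It is even, has sixfold symmetry, and is smooth and positive for $q\neq0$. Near $q=0$ it equals $d\,qq^T/|q|$ plus a smooth $O(q^2)$ matrix whose transverse part is $cq^2$ to leading order. The shear modulus is $\mu=nc$.

The $K$ are reciprocal lattice vectors. The $\xi_x^K=(\xi_x^{-K})^*$ are otherwise independent unit complex Gaussians. We take $\Delta_K$ positive, sixfold symmetric and decreasing faster than any power, for instance $\Delta_K\propto e^{-K^2r_f^2}$. Averaging over $\xi$ gives the lattice form of the replicated disorder term of Ref. [6], with all harmonics retained.

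The ground state is almost surely unique up to a uniform lattice translation. Indeed, its energy is concave in $\xi$ and hence differentiable almost everywhere. The derivatives fix all the phases $\varphi_x^K=e^{iK\cdot u_x}$, and $\Phi u=-V'(u)$ then fixes $u$.

Let $M_x=V_x''(u_x)$ be the curvature matrix in the ground state, $\epsilon$ the antisymmetric tensor, $\omega_c=eB/m$, and $\mathsf E$ the disorder average. For $\operatorname{Im}\omega>0$ the conductivity and resistivity are

$$
\sigma=-\frac{i\omega ne^2}{N}\sum_{x,y}\mathsf E\,\mathcal D_{xy},\qquad
\mathcal D=(\Phi+M-m\omega^2-im\omega\omega_c\epsilon)^{-1},\qquad \rho=\sigma^{-1}.\tag{2}
$$

We take $g\to0$ with all other parameters fixed. The Larkin length is of order $R=1/g$, and we set $\Lambda=\ln R$. All estimates are uniform in $N\ge100R^2$, and $\lesssim$ denotes a bound up to a constant independent of $g$ and $N$. Define

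$$
\mathsf E M_x=S\,\mathbb 1,\qquad \Gamma=\frac{g^2}4\sum_K\Delta_KK^4,\qquad
M\wedge M'=\tfrac12\epsilon_{\alpha\beta}\epsilon_{\mu\nu}M_{\alpha\mu}M'_{\beta\nu},
$$

so that $M\wedge M=\det M$. The Hall response will follow from two static properties of the ground state:

$$
S=[1+o(1)]\frac{\Gamma\Lambda}{2\pi\mu},\qquad
\sum_x\frac{\big|\mathsf E\,M_0\wedge M_x-\frac34S^2\big|}{(1+|x|)^3}=o(S^2).\tag{3}
$$

The first was estimated in Ref. [8] with a cutoff inserted by hand. In the second, a classical Hall resistivity would require the coefficient $1$ in place of $3/4$.

To prove (3) we first show that the ground state varies slowly. We then express $S$ and $\mathsf E\,M_0\wedge M_x$ through response functions of the phases, and evaluate these scale by scale. We use three standard facts [11]:

- A $\lambda$-Lipschitz function of independent unit Gaussians differs from its mean by $O(\lambda)$ in every $L^p$, $p<\infty$.
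- All these $L^p$ norms are equivalent for Gaussian polynomials of bounded degree.
- A lattice Fourier multiplier whose $k$th derivatives are $O(|q|^{-k})$ is bounded on $\ell^p$ for $1<p<\infty$ (Mikhlin's theorem).

We write $\|X\|_p=(\mathsf E|X|^p)^{1/p}$ for ground state quantities, $|\cdot|_2$ for the $\ell^2$ norm on the lattice, and $\nabla$ for nearest neighbour differences. A box is a rhombus of sites.

Let $P_\ell$ be a smooth isotropic filter that keeps $|q|\lesssim1/\ell$, and let $G=\Phi^{-1}(1-P_R)$. Near $q=0$ one has $\Phi^{-1}=q_\perp q_\perp^T/(cq^4)+O(1/q)$, and each derivative costs a factor $1/q$. Summing over dyadic shells gives $G(0)=\gamma\mathbb 1$ and

$$
\gamma=\frac{\Lambda}{4\pi\mu}+O(1),\qquad |G(x)|\lesssim\ln\Big(2+\frac R{1+|x|}\Big),\qquad
|\nabla G(x)|\lesssim\frac{(1+g|x|)^{-2}}{1+|x|}.\tag{4}
$$

Our first estimate is that, for every finite $p\geq 2$,

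$$
\|\nabla u\|_p\lesssim g\sqrt\Lambda .\tag{5}
$$

For long wavelengths we use the shift argument of Dembin, Elboim, Hadas and Peled [12]. Let $\eta$ be a fixed displacement field supported on $s$ sites. The potential $V_x(\cdot-\eta_x)$ has the same law as $V$ and agrees with $V$ outside these sites. Given the disorder outside, the two ground state energies have the same mean and Lipschitz constants $O(g\sqrt s)$. The trial state $u+\eta$ bounds their difference above by $\eta\cdot\Phi u+\frac12\eta\cdot\Phi\eta$. Applying this to $\pm t\eta$ and optimizing over $t$ yields

$$
\|\eta\cdot\Phi u\|_p\lesssim\big(g\sqrt s\;\eta\cdot\Phi\eta\big)^{1/2}.\tag{6}
$$

Take a smooth bump $\theta(x/\ell)$ whose Fourier transform does not vanish on the shell $|q|\sim1/\ell$. Consider the three fields $\ell\,\nabla_{\!\perp}\theta$ (with centred differences), $\hat x\,\theta/\ell$ and $\hat y\,\theta/\ell$. Each has $s\lesssim\ell^2$ and elastic energy $O(1)$. By the form of $\Phi^{-1}$, each row of $(P_\ell-P_{2\ell})\Phi^{-1}$ is a combination of their transforms, with coefficients that are bounded and smooth on the scale of the shell. In real space it is therefore a superposition of their translates with total weight $O(1)$. A gradient reduces this weight to $O(1/\ell)$. Summing (6) over shells gives $\|\nabla P_\ell u\|_p\lesssim\sqrt{g/\ell}$.

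For short wavelengths we use $\nabla(1-P_\ell)u=-\nabla\Phi^{-1}(1-P_\ell)V'$. In each harmonic write $\xi=P_R\xi+\nabla^\dagger\Psi$, where $P_R\xi$ and $\Psi$ are Gaussian fields of variances $O(g^2)$ and $O(\Lambda)$. Up to shifts by one site,

$$
\xi\varphi=(P_R\xi)\varphi+\nabla^\dagger(\Psi\varphi)+\Psi\nabla\varphi .
$$

The operator $\nabla\Phi^{-1}(1-P_\ell)\nabla^\dagger$ is bounded by Mikhlin's theorem, and the kernel of $\nabla\Phi^{-1}(1-P_\ell)$ has $\ell^1$ norm $O(\ell)$. By translation invariance both bounds apply to $\|\cdot\|_p$. Separating the event $|\Psi|>C\Lambda$, with $C$ large, gives $\|\Psi\nabla\varphi\|_p\lesssim\Lambda|K|\,\|\nabla u\|_p+g$. Altogether

$$
\|\nabla u\|_p\lesssim\sqrt{g/\ell}+g\sqrt\Lambda+g^2\ell+g\ell\Lambda\,\|\nabla u\|_p .
$$

Choosing $\ell$ to be a small multiple of $R/\Lambda$ proves (5).

A slowly varying field correlates only weakly with the disorder. Let $\zeta_x$ be a product of at most three amplitudes $\xi$ at fixed offsets from $x$, with its mean subtracted. Let $\psi_x$ be a product of at most three phases at fixed offsets from $x$. For fixed weights $f_x$ supported in a box of side $\ell$,

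$$
\Big\|\sum_xf_x\zeta_x\psi_x\Big\|_p\lesssim(1+g\ell\Lambda)\,|f|_2,\qquad |\mathsf E\,\zeta_0\psi_0|\lesssim g\Lambda .\tag{7}
$$

The constants are independent of the offsets and grow at most linearly with the wave vectors.

To see this for $\ell\le R$, write $f\zeta$ as its spatial mean plus $\nabla^\dagger\Psi$, using the Neumann Laplacian of the box. Each $\zeta_x$ is correlated with at most six others, and the Neumann Green function is $O(\Lambda)$. The mean therefore contributes $O(|f|_2)$, and $\sum_{\rm bonds}\|\Psi\|_{2p}^2\lesssim\Lambda|f|_2^2$. By (5), the remaining sum $\sum\Psi\nabla\psi$ has norm $\lesssim\ell\sqrt\Lambda\,|f|_2\cdot g\sqrt\Lambda$. Larger boxes are cut into boxes of side $R$. The second bound in (7) follows by taking $\ell=R$ and constant weights. In particular $|S|\lesssim g^2\Lambda$.

The ground state jumps as the disorder is varied, and the response functions must include these jumps. We therefore introduce Gibbs averages $\langle\cdot\rangle$ at a temperature $T$, on configurations modulo uniform lattice translations. The temperature is only a regulator: every estimate below refers to the limit $T\to0$ at fixed $N$ and $g$. We denote the rescaled thermal cumulants by

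$$
\chi(X,X')=\frac{\langle XX'\rangle_c}{T},\qquad \kappa(X,X',X'')=\frac{\langle XX'X''\rangle_c}{T^2},\qquad \|X\|_\chi^2=\mathsf E\,\chi(X,X^*).
$$

They obey three kinds of exact identities.

First, for a vector field $Y_z(u)$ put $\partial_Y=\sum_zY_z\cdot\partial/\partial u_z$ and $W_Y=\partial_YH-T\operatorname{div}Y$. Integration by parts in $u$ gives

$$
\chi(W_Y,X)=\langle\partial_YX\rangle,\qquad
\kappa(W_Y,X,X')=\chi(\partial_YX,X')+\chi(X,\partial_YX').\tag{8}
$$

Second, let $A_\ell=\ell^{-2}\sum\varphi_x^K$ be the average of a phase with $K\ne0$ over a box of side $\ell$. With sums over the same box, put $\partial_A=\ell^{-1}\sum\partial/\partial\xi_x^K$ and $\zeta_A=\ell^{-1}\sum\xi_x^{-K}$. Gaussian integration by parts gives

$$
g\ell\sqrt{\Delta_K}\;\mathsf E\,\chi(X,A_\ell)=\mathsf E\langle\partial_AX-\zeta_AX\rangle,\tag{9}
$$

$$
g\ell\sqrt{\Delta_K}\;\mathsf E\,\kappa(X,X',A_\ell)=\mathsf E\big[\chi(\partial_AX,X')+\chi(X,\partial_AX')-\zeta_A\,\chi(X,X')\big].\tag{10}
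$$

Here $\partial_A$ acts only on the explicit dependence of $X$ and $X'$ on $\xi$.

Third, the shift $V_z\to V_z(\cdot+t\eta_z)$ preserves the law of the disorder. This is the statistical tilt symmetry [13]. With $\Theta_\eta=\sum_z\eta_z\cdot V_z'(u_z)$ it gives

$$
\mathsf E\,\chi(X,\Theta_\eta)=\mathsf E\langle\partial_tX\rangle,\qquad\text{and hence}\qquad\|\Theta_\eta\|_\chi^2=S\,|\eta|_2^2 .\tag{11}
$$

To handle products we need weighted susceptibilities. For $Z\ge0$ and two independent thermal copies $u,u'$, let

$$
[Z;X]=\frac1{4T}\,\mathsf E\big\langle\big(Z(u)+Z(u')\big)\,|X(u)-X(u')|^2\big\rangle .
$$

Then $[1;X]=\|X\|_\chi^2$ and $\|XX'\|_\chi^2\le2[|X|^2;X']+2[|X'|^2;X]$. From here up to Eq. (22), constants may depend on the wave vectors involved.

Since $|\varphi|=1$, one has $[Z;\varphi]=\operatorname{Re}\mathsf E\,\chi(Z\varphi^*,\varphi)$. If $Z$ depends only on $u$, we apply (9) at each site of a box of side $\ell$ and then use (7):

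$$
\ell^{-2}\sum_{x\in\rm box}[Z;\varphi_x^K]\lesssim\Big(\frac1{g\ell}+\Lambda\Big)\|Z\|_2,\qquad\text{in particular}\qquad\|\varphi_x^K\|_\chi^2\lesssim\Lambda .\tag{12}
$$

Next let $\mathbf v$ be a vector of a few linear functionals $v_i=\eta_i\cdot\Phi u=W_{\eta_i}-\Theta_{\eta_i}$. For $X$ depending only on $u$, Eqs. (8) and (11) give $\mathsf E\,\chi(X,v_i)=\mathsf E\langle\partial_{\eta_i}X\rangle$. We choose $X=|\mathbf v|^kv_i$, sum over $i$, and use

$$
(|\mathbf v|^k\mathbf v-|\mathbf v'|^k\mathbf v')\cdot(\mathbf v-\mathbf v')\ge\tfrac12(|\mathbf v|^k+|\mathbf v'|^k)|\mathbf v-\mathbf v'|^2 .
$$

The result, for $k=0,2,4$, is

$$
[|\mathbf v|^k;\mathbf v]\lesssim\max_i(\eta_i\cdot\Phi\eta_i)\;\mathsf E|\mathbf v|^k .\tag{13}
$$

We can now describe the basic step, which moves a phase from one site to another. We use it up to a length $L$, a power of two of order $R\Lambda^{-2/3}$. Let $|x-y|\lesssim\ell\le L$, and set $v=u_x-u_y$ and $\eta(z)=G(z-x)-G(z-y)$. By (4),

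$$
|\eta|_2\lesssim\ell\sqrt\Lambda,\qquad\sum_{z\in\text{box of side }\ell'}|\eta(z)|\lesssim\ell\ell',\qquad
|\eta(z)|\lesssim\ln\Big(2+\frac{\ell}{1+\operatorname{dist}(z,\{x,y\})}\Big).\tag{14}
$$

Split $v=v_<+v_>$, where $v_<=(P_Ru)_x-(P_Ru)_y$, and let $\Theta=\sum_z\eta(z)V'_z$. Then $\sum_z\eta(z)\,\partial H/\partial u_z=v_>+\Theta$. With $h(t)=e^{it}-1-it$ we obtain the exact decomposition

$$
\begin{gathered}
\varphi_y^K\big(e^{iK'\cdot v}-1\big)=W_Y+r_\ell,\qquad Y_z=i\varphi_y^K\,\eta(z)K',\\
r_\ell=\varphi_y^K\big[h(K'\cdot v)+iK'\cdot(v_<-\Theta)\big]+T\operatorname{div}Y .
\end{gathered}\tag{15}
$$

The case $K=0$ is allowed. For $K'=K$ the left side is $\varphi_x^K-\varphi_y^K$. Averaging $x$ and $y$ over nested boxes of sides $\ell$ and $2\ell$ then decomposes $A_\ell-A_{2\ell}$. We call this a doubling. In a doubling, (14) shows that the mean square of $\eta(z)$ is $O(1)$ for every $z$.

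The remainder in (15), and the box average at the largest scale, satisfy

$$
\|r_\ell\|_\chi\lesssim b_\ell\equiv\Lambda^{1/3}(\ell/L)^{3/4},\qquad\|A_L\|_\chi\lesssim b_L .\tag{16}
$$

The second bound is immediate from (9). For the first, put $\varepsilon=g\ell$ and $\mathbf v=(v_<,v_>)$. By (5), all $L^p$ norms of $\mathbf v$ are $O(\varepsilon\sqrt\Lambda)$. The product rule gives

$$
\|r_\ell\|_\chi^2\lesssim[|v|^2;v]+\|v_<\|_\chi^2+\|\Theta\|_\chi^2+[|\mathbf v|^4+|\mathbf v|^2;\varphi_y^K].
$$

In the last weight we replaced $\Theta$ by $-v_>$. This is allowed because $Z=|v_>+\Theta|^2$ and its explicit $\xi$ derivative vanish in the ground state, so that $[Z;\varphi_y^K]\to0$ by (9).

By (11), (13) and (14), the first three terms are $O(\varepsilon^2\Lambda^2)$. Here we use that $\eta_i\cdot\Phi\eta_i$ is $O(\Lambda)$ for $v$ and $v_>$, and $O(\varepsilon^2)$ for $v_<$. For the last term we use

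$$
[Z;\varphi_y^K]\lesssim[Z;\varphi_z^K]+[Z;u_y-u_z]
$$

and average $z$ over a box of side $\ell$ containing $y$. Equation (12), and Eq. (13) for the vector $(\mathbf v,u_y-u_z)$, give $[|\mathbf v|^4;\varphi_y^K]\lesssim(\varepsilon^{-1}+\Lambda)\varepsilon^4\Lambda^2$. The Cauchy–Schwarz inequality gives $[|\mathbf v|^2;\varphi_y^K]^2\lesssim\Lambda\,[|\mathbf v|^4;\varphi_y^K]$. Thus $\|r_\ell\|_\chi^2\lesssim(\varepsilon\Lambda)^{3/2}+(\varepsilon\Lambda)^2$, which implies (16).

If $X_\ell$ denotes a remainder $r_\ell$, or $A_L$ when $\ell=L$, it follows that

$$
|\mathsf E\,\kappa(X_\ell,X'_{\ell'},A_{\ell''})|\lesssim\frac{\sqrt\Lambda}{g\ell''}\,b_\ell\,b_{\ell'} .\tag{17}
$$

Indeed, (12) and (14) give $\|\partial_Ar_\ell\|_\chi\lesssim g\ell\sqrt\Lambda\lesssim b_\ell$, which bounds the first two terms of (10). In the third we write $|\zeta_A|\le C\sqrt\Lambda+w$, with $w=(|\zeta_A|-C\sqrt\Lambda)_+$. The constant part gives (17) by the Cauchy–Schwarz inequality.

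For the other part we bound $\mathsf E[w\,\chi(X,X^*)]$ by repeating the derivation of (16) with $w$ inside the disorder average. Equations (9) and (11) acquire a term with one derivative of $w$, and still turn every susceptibility into ordinary averages. These averages have second moments bounded by a fixed power of $1/g$. They vanish outside the event $|\zeta_A|>C\sqrt\Lambda$, whose probability is $g^{C^2}$. For large $C$ their contribution is negligible.

We also need to control a single remainder inside a third cumulant. Let $A$ and $A'$ be box averages located anywhere, with sides equal to $\ell'$ or $2\ell'$ and not exceeding $L$. Then

$$
|\mathsf E\,\kappa(r_\ell,A,A')|\lesssim\Lambda^{11/6}\Big(\frac\ell L\Big)^{3/4}\Big(\frac L{\ell'}\Big)^{1/4}+\sqrt\Lambda\,\frac\ell{\ell'} .\tag{18}
$$

To prove this we double the smaller box repeatedly until both have side $L$. The final cumulant obeys (18) by (17). The right side of (18) decreases geometrically under doubling, so it suffices to bound one step by it.

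A step at scale $\ell'$ replaces one argument by an average of $W_{Y'}+r'_{\ell'}$, built on a kernel $\eta'$. Call the other box average $A$. By (8) the step produces

$$
\mathsf E\,\kappa(r_\ell,r'_{\ell'},A)+\mathsf E\,\chi(r_\ell,\partial_{Y'}A)+\mathsf E\,\chi(\partial_{Y'}r_\ell,A).
$$

By (17), the first term is bounded by the first term of (18). The second is $O(b_\ell\sqrt\Lambda)$, which is smaller.

For the third we use (9). The explicit derivative $\partial_A\partial_{Y'}r_\ell$ is $O(g\ell)$ by (14). In $\partial_{Y'}r_\ell$ itself, the terms in which the derivative acts on $\varphi_y^K$, $h$ or $v_<$ have $L^2$ norm $O(g\ell\sqrt\Lambda)$. The remaining term is a bounded factor times $\sum_z\eta(z)V''_z\eta'(z)$.

We write $\eta$ as a sum of $O(\ell)$ translates of $\nabla G$ and apply (7) to each. The box of side $R/\Lambda$ around the centre of $\nabla G$ contributes $O(g\sqrt\Lambda)$. A dyadic annulus of radius $s>R/\Lambda$ contributes at most a constant times

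$$
g\cdot gs\Lambda\cdot s^{-1}(1+gs)^{-2}|\eta'|_2 .
$$

Summing, $\|\partial_{Y'}r_\ell\|_2\lesssim g\ell(\sqrt\Lambda+g\ell'\Lambda^2)$ on average over the doubling. After division by $g\ell'$ this is within (18), which is now proved.

These bounds determine the response functions. For $K_1+K_2+K_3=0$ and sites within a distance $O(L)$ of each other, put $G_{ij}=K_i\cdot G(x_i-x_j)K_j$. For $K_3\neq0$,

$$
\mathsf E\,\chi\big(\varphi_{x_1}^{K_1}\varphi_{x_2}^{K_2},\varphi_{x_3}^{K_3}\big)=-G_{13}-G_{23}+O(\Lambda^{5/6}).\tag{19}
$$

To see this, use (15) to move $x_3$ to a point $y$ averaged over a box of side $L$. The terms with $A_L$ and $r_L$ are $O(b_L\sqrt\Lambda)=O(\Lambda^{5/6})$. By (8), the term with $W_Y$ is $-\sum_{j=1,2}K_j\cdot\eta(x_j)K_3$ times the mean of a product of phases with zero total wave vector. This mean is $1+O(gL\sqrt\Lambda)=1+O(\Lambda^{-1/6})$ by (5). The average of $|G(x_j-y)|$ is $O(\ln\Lambda)$, and (19) follows.

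For the third cumulant, start from three phases at the origin with nonzero $K_1,K_2,K_3$ of zero sum. Double their boxes in turn until all have side $L$. The final cumulant is $O(\Lambda^{11/6})$ by (17). By (18) the remainders add up to

$$
\sum_{\ell\ \rm dyadic}\big[\Lambda^{11/6}(\ell/L)^{1/2}+\sqrt\Lambda\,\big]\lesssim\Lambda^{11/6}.
$$

It remains to sum the terms with $W_Y$. When the first point is moved from $x$ to $y$, write $\delta$ for the value at $x_1=x$ minus the value at $x_1=y$. Equations (8) and (19) give

$$
\delta G_{12}\,(G_{13}+G_{23})+\delta G_{13}\,(G_{12}+G_{23})=\delta F-\delta G_{12}\,\delta G_{13},
$$

with a mean error $O(\Lambda^{5/6})$. Here the $G_{ij}$ are evaluated at $x_1=y$, and $F=G_{12}G_{13}+G_{12}G_{23}+G_{13}G_{23}$. The product $\delta G_{12}\,\delta G_{13}$ is $O(1)$ on average.

The $O(\Lambda)$ increments $\delta F$ telescope. The final average of $F$ is $O(\ln^2\Lambda)$, and its initial value is $\gamma^2(K_1\times K_2)^2$. Therefore

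$$
\mathsf E\,\kappa\big(\varphi_0^{K_1},\varphi_0^{K_2},\varphi_0^{K_3}\big)=\gamma^2(K_1\times K_2)^2+O(\Lambda^{11/6}).\tag{20}
$$

The curvatures at two sites involve

$$
Q_{KK'}(x)=\operatorname{Re}\mathsf E\,\kappa\big(\varphi_0^K,\varphi_x^{K'},\varphi_0^{-K}\varphi_x^{-K'}\big).\tag{21}
$$

For $|x|\le L$ we move $x$ to the origin, first in the third argument and then in the second, and arrive at (20). If $K'=-K$ the cumulant already vanishes after the first move. The terms with $W_Y$ are $O(\Lambda\ln(2+|x|))$, and the remainders are $O(\sqrt\Lambda\,|x|)$ by (18) with $\ell'=1$. For $|x|>L$, two Gaussian integrations by parts and (7) give $|Q_{KK'}(x)|\lesssim\Lambda/g$. Consequently

$$
\sum_x\frac{|Q_{KK'}(x)-\gamma^2(K\times K')^2|}{(1+|x|)^3}\lesssim\Lambda^{11/6}+\Lambda^{3/2}+\frac\Lambda{gL}\lesssim\Lambda^{11/6}.\tag{22}
$$

To sum over harmonics we need bounds that are uniform in the wave vectors. Let $k$ and $k'$ run over two basis vectors of the reciprocal lattice and their opposites. Since $\varphi^K$ is a product of $O(|K|)$ factors $\varphi^k$, Eq. (12) gives $\|\varphi^K\|_\chi^2\lesssim K^2\Lambda$ uniformly in $K$.

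For $Q$ we use a positivity property. If $|X|=|X'|=1$, expanding the cumulant shows that $\operatorname{Re}\langle X\,X'\,(XX')^*\rangle_c$ is the Gram determinant of $1,X,X'^*$. Thus

$$
Q_{KK'}(x)=\frac1{6T^2}\,\mathsf E\big\langle|\det(1,\varphi_0^K,\varphi_x^{-K'})|^2\big\rangle ,
$$

where the three rows are evaluated in three independent thermal copies.

The phases $\varphi^k$ embed the unit cell in a sphere of $\mathbb R^4$, and $\varphi^K$ extends to a function on $\mathbb R^4$ of $C^2$ norm $O(K^2)$. A triangle on this sphere with sides $s_1\le s_2\le s_3$ has bounded circumradius, so its area is at least a constant times $s_1s_2s_3$. Subtract from $\varphi^K$ its first order Taylor polynomial at the vertex opposite $s_3$. The values left at the other two vertices are $O(K^2s_1^2)$ and $O(K^2s_2^2)$. Their affine interpolant has slope $\lesssim K^2s_1s_2(s_1+s_2)/\text{area}\lesssim K^2$.

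On any three copies, $\varphi^K$ therefore coincides with an affine combination of the $\varphi^k$ with coefficients $O(K^2)$. By multilinearity of the determinant,

$$
0\le Q_{KK'}(x)\lesssim K^4K'^4\sum_{k,k'}Q_{kk'}(x),
$$

uniformly in $K$ and $K'$.

Finally, we insert (1) in $M$ and integrate by parts in $\xi$:

$$
S=\frac{g^2}2\sum_K\Delta_KK^2\|\varphi_0^K\|_\chi^2,\qquad
\mathsf E\,M_0\wedge M_x=\frac{g^4}2\sum_{K,K'}\Delta_K\Delta_{K'}(K\times K')^2Q_{KK'}(x).\tag{23}
$$

The direct contraction of the two amplitudes drops out because it has $K'=-K$. By dominated convergence we may use (19) and (22) term by term. Sixfold symmetry replaces $(K\times K')^4$ by $\frac38K^4K'^4$. The leading terms in (23) are then $2\Gamma\gamma$ and $3\Gamma^2\gamma^2$. This proves (3).

We now turn to the transport properties. Fix $B>0$ and a compact set of frequencies with $\operatorname{Im}\omega>0$. Stability of the ground state means $\Phi+M\ge0$, and $i\epsilon$ is Hermitian. The anti-Hermitian part of $\mathcal D^{-1}/\omega$ then gives the operator bound $\|\mathcal D\|\le(m|\omega|\operatorname{Im}\omega)^{-1}$.

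Let $\mathcal D_0$ be the propagator of the pure crystal. Its only singularity in $q$ is of order $|q|$ at the origin, so $|\mathcal D_0(x)|\lesssim(1+|x|)^{-3}$. We have exactly $\mathcal D=\mathcal D_0-\mathcal D_0\mathcal T\mathcal D_0$, with

$$
\mathcal T=M-M\mathcal D_0M+M\mathcal D_0M\mathcal D_0M-M\mathcal D_0M\,\mathcal D\,M\mathcal D_0M .
$$

In the averaged uniform component of $\mathcal T$, the last term is $O(g^4)$ by these two bounds. The cubic term is $O(g^4\Lambda)$ by (7). Inverting (2), we find

$$
\rho=\frac{i}{\omega ne^2}\big(\Pi-m\omega^2-im\omega\omega_c\epsilon\big),\qquad
\Pi=S-\sum_x\big[\mathsf E\,M_0\mathcal D_0(x)M_x-S^2\mathcal D_0(x)\big]+O(g^4\Lambda).\tag{24}
$$

By (7), the correlator of $M$ equals its value in the undistorted crystal up to $O(g^3\Lambda)$. The diagonal resistivity is therefore

$$
\rho_{xx}=\frac{i}{\omega ne^2}\Big[S-m\omega^2-\Gamma\operatorname{tr}\mathcal D_0(x=0)+O(g^3\Lambda)\Big].\tag{25}
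$$

This is the Born expression of Ref. [8], now with a bound on its error.

The symmetric part of $\mathcal D_0(x)$ is even in $x$ and contributes a symmetric matrix to $\Pi$. Writing the antisymmetric part as $\mathcal A(x)\epsilon$, we obtain

$$
\Pi_{xy}=-\sum_x\mathcal A(x)\big[\mathsf E\,M_0\wedge M_x-S^2\big]+O(g^4\Lambda),\qquad
\sum_x\mathcal A(x)=\frac{i\omega_c}{m\omega(\omega^2-\omega_c^2)} .\tag{26}
$$

By (3) the bracket can be replaced by $-S^2/4$. This is of order $g^4\Lambda^2$ and dominates the error. We conclude that, as $g\to0$,

$$
\boxed{\;\rho_{xy}(\omega)=\frac B{ne}\left[1+\big(1+o(1)\big)\,\frac{S^2}{4m^2\omega^2(\omega_c^2-\omega^2)}\right]\;}\tag{27}
$$

uniformly in the sample size and on compact subsets of $\operatorname{Im}\omega>0$. Equation (27) thus covers any fixed real frequency observed with a fixed, arbitrarily fine resolution. The GVM result $\rho_{xy}(\omega)=B/ne$ is not exact, however weak the disorder.

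Eliminating $S$ gives a relation between measurable quantities with no free parameter. If $\delta\rho$ denotes the change of the resistivity caused by disorder, then

$$
\delta\rho_{xy}=-[1+o(1)]\,\frac{ne}{4B}\,\frac{(\delta\rho_{xx})^2}{1-\omega^2/\omega_c^2}.\tag{28}
$$

The effect has a simple interpretation. Isotropic fluctuations of the curvature scatter a circularly polarized vibration without changing its helicity, while anisotropic ones reverse it. The bracket in (26) is the difference of their strengths. At a fixed point of a Gaussian potential the two are equal, which is why the Born approximation gives no correction. In the ground state the electrons have adjusted to the potential, and the anisotropic fluctuations are slightly stronger.

The limit $\omega\to0$ lies outside the range of (27), but there is an exact formula for any strictly stable configuration. Let $\alpha_x=\sum_y(\Phi+M)^{-1}_{xy}$ be the local polarizability and $\alpha$ its spatial mean. Expanding $\mathcal D$ to first order in $\omega$ and using $\alpha_x^T\epsilon\,\alpha_x=\epsilon\det\alpha_x$, we find for the antisymmetric part of the resistivity of that sample

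$$
\rho_{xy}(\omega\to0)=\frac B{ne}\,\frac{N^{-1}\sum_x\det\alpha_x}{\det\alpha}.\tag{29}
$$

If the crystal is incompressible, the two columns of $\alpha_x$ have parallel Fourier components at every $q\ne0$. The ratio in (29) is then exactly one. This suggests that the Coulomb stiffness is what keeps the low frequency Hall resistivity close to $B/ne$.

Pinning alone does not ensure this. Consider independent electrons that occupy the local minima of a Gaussian potential with equal probability. Write the eigenvalues of $M$ as $\sqrt\Gamma(s\pm t)$. At a fixed point, $s$ is a unit normal variable and $t^2$ is an independent unit exponential one. Minima carry the extra Kac–Rice weight $s^2-t^2$ on the region $s>t$ [14]. Over this region the integrals of $1$, $s$ and $s^2-t^2$ against the unweighted law are $\frac12(1-3^{-1/2})$, $\frac23(2\pi)^{-1/2}$ and $\frac12\,3^{-1/2}$. The ratio in (29) is the product of the first and third divided by the square of the second, namely $3\pi(\sqrt3-1)/8\approx0.86$.

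The field dependence of (27) can be discussed with the prescription of Ref. [6], which accounts for zero point motion by replacing $r_f$ with $\xi_0=\max(r_f,l_c)$. Here $l_c$ is the magnetic length. This prescription is not part of our proof. For $\xi_0$ small compared with the lattice spacing it gives $\Gamma\propto\xi_0^{-6}$, and hence the laws of Table I. The correction decreases with field for smooth disorder, and grows rapidly with field when the disorder varies on scales below $l_c$.

The experiments of Ref. [3] were performed near dc and at finite temperature, so they do not test (27). A suitable test would be a polarization resolved measurement above the pinning resonance, compared with (28). With the usual estimate $\omega_p\sim\Gamma/(\mu eB)$, the relative correction for $\omega\ll\omega_c$ is of order $(\Lambda\omega_p/\omega)^2$. Our expansion parameter is the inverse of a logarithm, so sizeable corrections to the coefficient may remain in real samples. We have not determined $\rho_{xy}$ at $\omega\lesssim\omega_p$ for weak pinning, nor included quantum fluctuations, finite temperature or dislocations.

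In summary, we have obtained the leading disorder correction to the Hall resistivity of the weakly pinned classical WC directly from its ground state. The correction is nonzero, depends on frequency, and is fixed by the diagonal resistivity through a universal relation. It measures a correlation between the crystal and the pinning potential that the variational and Born approximations do not contain.

| Regime | $S$ | $f_{xy}$ | $\rho_{xy}-B/ne$ |
|---|---|---|---|
| $r_f>l_c$ | $B^0$ | $B^{-2}$ | $B^{-1}$ |
| $r_f<l_c$ | $B^3$ | $B^{4}$ | $B^{5}$ |

TABLE I. Scaling with the field at fixed $\omega\ll\omega_c$, up to logarithms.

---

[1] E. Wigner, Phys. Rev. **46**, 1002 (1934).

[2] C.-C. Li, L. W. Engel, D. Shahar, D. C. Tsui and M. Shayegan, Phys. Rev. Lett. **79**, 1353 (1997).

[3] V. J. Goldman, M. Shayegan and D. C. Tsui, Phys. Rev. Lett. **61**, 881 (1988); T. Sajoto *et al.*, *ibid.* **70**, 2321 (1993).

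[4] H. Fukuyama and P. A. Lee, Phys. Rev. B **18**, 6245 (1978).

[5] X. Zhu, P. B. Littlewood and A. J. Millis, Phys. Rev. B **50**, 4600 (1994), Sec. II B.

[6] R. Chitra, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **80**, 3827 (1998); arXiv:cond-mat/9708034.

[7] R. Chitra, T. Giamarchi and P. Le Doussal, Phys. Rev. B **65**, 035312 (2001).

[8] M. M. Fogler and D. A. Huse, Phys. Rev. B **62**, 7553 (2000); arXiv:cond-mat/0004343. See Eqs. (22), (31) and (36) there.

[9] A. I. Larkin, Zh. Eksp. Teor. Fiz. **58**, 1466 (1970).

[10] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

[11] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001); S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997); L. Grafakos, *Classical Fourier Analysis* (Springer, 2014).

[12] B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.

[13] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

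[14] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).
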